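\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim}{Claim}

\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sm}{\setminus}

\title{A wheel theorem for highly connected sets in digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set of vertices is \emph{$k$-connected} if any two of its subsets of the same size $\ell\le k$ are joined by $\ell$ disjoint paths. Geelen and Joeris determined the structures that a large $k$-connected set forces in an undirected graph. Reich's star-comb lemma does this for digraphs when $k=1$.

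We treat digraphs for every $k$. We prove that every sufficiently large $k$-connected set in a digraph contains $n$ vertices that remain $k$-connected in a `wheel', a subdigraph built around at most $4k$ paths and single vertices. The undirected path-width of this wheel is bounded in terms of $k$ alone.
\end{abstract}

\maketitle

\section{Introduction}

Every large set of vertices in a connected graph has a large subset that is held together in a simple way, by a subdivided star or by a comb. Reich~\cite{reich} found the directed form of this principle:
\begin{equation}\tag{$\ast$}\label{reich}
\parbox{.85\textwidth}{\emph{For every $n$, every sufficiently large vertex set in a strongly connected digraph contains $n$ teeth of a strongly connected butterfly minor of one of five explicit types.}}
\end{equation}

To pass to higher connectivity, call a set $U$ of vertices in a graph or digraph \emph{$k$-connected} if for all $A,B\subseteq U$ with $|A|=|B|\le k$ there are $|A|$ disjoint (directed, possibly trivial) paths from $A$ to $B$. For example, the vertex set of a strongly $k$-connected digraph is $k$-connected. For undirected graphs, Geelen and Joeris~\cite{gj} proved:
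\begin{equation}\tag{$\ast\ast$}\label{gj}
\parbox{.85\textwidth}{\emph{For $k\ge2$ and $n\ge3$, every graph with a sufficiently large $k$-connected set has a minor that is $K_{k,n}$ or a generalised wheel with a $k$-connected set of size $n$.}}
\end{equation}
In \eqref{gj} no connectivity is lost, and the path-width of the outcome depends on $k$ but not on $n$. The theorem implies both the grid theorem and the results of Oporowski, Oxley and Thomas~\cite{oot} on large $3$-connected and internally $4$-connected graphs. Gollin and Heuer~\cite{gh} proved a version for infinite graphs.

Less is known about digraphs. Wiederrecht~\cite{wiederrecht} determined the minimal strongly $2$-connected butterfly minors, and Hatzel, Kreutzer, Protopapas, Reich, Stamoulis and Wiederrecht~\cite{generating} generated all strongly $2$-connected digraphs from them. Hatzel, Kwon, Lee and Wiederrecht~\cite{cyclerank} found the butterfly minors forced by large cycle rank. The directed grid theorem of Kawarabayashi and Kreutzer~\cite{kk}, now available with polynomial bounds~\cite{poly}, applies to sets whose connectivity is large in terms of the size of the desired grid. None of these results describes what happens when $k\ge 2$ is fixed and only the size of the $k$-connected set grows. That is the question we answer.

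Let $V_0,\dots,V_{n+1}$ be disjoint sets of vertices, called \emph{sections}, and let $u_j\in V_j$ for $j\in[n]$ be vertices, called \emph{teeth}. A \emph{forward lane} is a directed path from $V_0$ to $V_{n+1}$ each of whose edges lies within a section or between consecutive sections. A vertex $x\in V_j$ of this lane is a \emph{station} if the lane avoids $V_{j+1}$ before $x$ and avoids $V_{j-1}$ after $x$. \emph{Backward lanes} and their stations are defined by reversing the order of the sections. A \emph{hub} is a vertex outside all sections; we regard it as a trivial path. A \emph{wheel of order $k$} is a union of lanes, hubs, \emph{spokes} and \emph{closing paths} with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} Every lane and every hub has one of three \emph{kinds}: it is only an \emph{outlet}, only an \emph{inlet}, or both. In the last case it is \emph{two-way}. Two lanes are disjoint unless they have the same kind and opposite directions.
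\item\label{W2} For every $j\in[n]$ there is a spoke from $u_j$ to each outlet and a spoke from each inlet to $u_j$. A spoke is a directed path that lies in $V_j$, except for a hub at one of its ends. A spoke to or from a lane ends or starts at a station.
\item\label{W3} Let $f$ be the number of two-way forward lanes, and call all other lanes and all hubs \emph{active}. There are at least $k-f$ disjoint, possibly trivial, closing paths that avoid $V_1\cup\dots\cup V_n$. Each leads from the last vertex of an active outlet to the first vertex of an active inlet and has no other vertex on an active lane. The same holds with `backward' in place of `forward'.
\end{enumerate}
For instance, a bidirected star is a wheel of order $1$ with a two-way hub. A bidirected comb has two opposite two-way lanes, and a directed cycle has one two-way lane and one closing path. The \emph{path-width} of a digraph always means that of its underlying undirected graph.

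\begin{thm}\label{main}
There are functions $g$ and $w$ with the following property. If $U$ is a $k$-connected set in a digraph $D$ and $|U|\ge g(k,n)$, then $D$ contains a wheel of order $k$ that has $n$ teeth, all in $U$, at most $4k$ lanes and hubs, and path-width at most $w(k)$.

Conversely, the teeth of every wheel of order $k$ are $k$-connected in that wheel.
\end{thm}

In particular, large $k$-connected sets are always witnessed on narrow undirected graphs:

\begin{cor}
Every strongly $k$-connected digraph on at least $g(k,n)$ vertices has a subdigraph of path-width at most $w(k)$ with a $k$-connected set of size $n$.
\end{cor}

Unlike \eqref{reich} and \eqref{gj}, Theorem~\ref{main} does not prescribe the minor completely: opposite lanes may cross in many ways. This is necessary already for $k=3$. Let $t\ge10$ be even. Divide a directed cycle into $t$ runs of two or three consecutive vertices, coloured alternately red and blue. Add a cycle through the red vertices and one through the blue vertices, both running against the first cycle. The resulting digraph $H$ has the following properties.
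\begin{itemize}
\item It is a wheel of order $3$ with three two-way lanes and $\lfloor |H|/7\rfloor-2$ teeth. Take sections of at least seven consecutive vertices, with a middle vertex as tooth.
\item No proper butterfly minor of $H$ has a $3$-connected set of size six. Indeed, all in- and out-degrees are two, so no edge is butterfly contractible. Given an edge $e$ and six vertices, choose an interval of the first cycle that contains three of them and has an end at a gap spanned by $e$. Each gap is spanned by two edges in one direction and one in the other, so in $H-e$ at most two edges enter the interval or at most two leave it. Finally, $k$-connected sets lift from butterfly minors to their hosts.
\item There are at least $2^t/t$ non-isomorphic choices for $H$. The digons determine the runs, and contracting the runs gives the circulant digraph on $\mathbb Z_t$ with steps $-1$ and $2$, whose only automorphisms are rotations.
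\end{itemize}
So every list of unavoidable butterfly minors for large $3$-connected sets grows exponentially with the number of vertices, and cannot consist of finitely many periodic families.

The main task is to reach bounded path-width. The paths that lead away from the teeth and those that lead to them may cross in large grids, and in a digraph we cannot contract these crossings away. We add the paths in boundedly many rounds. After each round we cut short the paths of individual teeth that are crossed too often, and divert them through the paths of a few sacrificed teeth. A matroid argument shows that this loses no connectivity. Two ideas come from earlier work. The way we count edges across a directed cut in Section~\ref{sec:paths} is that of Feldmann and Marx~\cite{fm} for minimal directed Steiner networks. The two cases in Section~\ref{sec:outlets} correspond to the presence and absence of long jumps in~\cite{gj}. We do not use the directed grid theorem, and we do not try to optimise $g$ and $w$.

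Section~\ref{sec:prelim} fixes conventions and proves the converse part of Theorem~\ref{main}. Section~\ref{sec:paths} studies unions of few paths. Section~\ref{sec:frames} develops the diversion argument, and Section~\ref{sec:outlets} finds the paths to be added. Section~\ref{sec:proof} assembles the wheel.

\section{Preliminaries}\label{sec:prelim}

We follow~\cite{diestel} for graph-theoretic terms. Digraphs are finite, and paths and walks are directed. A \emph{linkage} is a set of disjoint paths, which we identify with their union.

From now on $k$ is fixed and $U$ is a $k$-connected set in a digraph $D$. A quantity is \emph{bounded} if it is at most a constant depending only on $k$. A set is \emph{large} if its size is at least a function of $k$ and $|U|$ that tends to infinity with $|U|$. To \emph{thin out} a large family is to pass to a large subfamily, which we renumber in order. \emph{Almost all} means all but boundedly many. In each auxiliary statement the bounds in the conclusion depend only on those in the hypothesis, and each statement is applied boundedly many times. We freely use Menger's theorem, the sunflower lemma and Ramsey's theorem for hypergraphs.

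Let $G$ be a digraph and $R$ a set of vertices. A set $Y\subseteq V(G)$ is \emph{free} if $G$ has $|Y|$ disjoint paths from $Y$ to $R$. The free sets are the independent sets of a matroid~\cite{perfect,mason}. For a free set $Y$ put
\[N_Y:=\{v\in V(G)\sm Y: Y\cup\{v\}\text{ is free}\}.\]

\begin{prop}\label{guard}
There is a set $C_Y$ of $|Y|$ vertices such that $N_Y$ is the set of vertices that reach $R$ in $G-C_Y$. In particular, every edge of $G$ that enters $N_Y$ has its tail in $C_Y$.
\end{prop}
\begin{proof}
The set $V(G)\sm N_Y$ is the closure of $Y$, so it has rank $|Y|$. Hence some set $C_Y$ of $|Y|$ vertices separates it from $R$. If $v\in N_Y$, then in a linkage from $Y\cup\{v\}$ to $R$ the paths from $Y$ cover $C_Y$, so the path from $v$ avoids $C_Y$.
\end{proof}

We use the undirected star-comb lemma in the following form. An \emph{in-forest} is a rooted forest with all edges directed towards the roots.

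\begin{prop}\label{forest}
Let $(v_j)$ be a large family of vertices, not necessarily distinct, in an in-forest. After thinning, either the $v_j$ lie in distinct components, or the forest contains a path $L$ and paths from the $v_j$ to $L$ that meet $L$ only in their last vertices and are disjoint outside $L$.
\end{prop}
\begin{proof}
Assume that all $v_j$ lie in one component. Build $L$ from the root to a leaf, always moving to a child whose subtree contains the most members of the family. Count the members on $L$ and the subtrees hanging off $L$ that contain a member. If the count is $c$, then the number of members in the current subtree drops at most $c$ times, each time from some $x$ to at least $(x-c)/(c+1)$, and ends at a value of at most $c$. So $c$ is large.
\end{proof}

\subsection{The teeth of a wheel}

\begin{prop}\label{converse}
The teeth of a wheel of order $k$ are $k$-connected in it.
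\end{prop}
\begin{proof}
Let $A,B$ be sets of $\ell\le k$ teeth and let $|C|<\ell$. Choose $u_\alpha\in A$ and $u_\beta\in B$ such that $C$ avoids $V_\alpha\cup V_\beta$. We need a $u_\alpha$--$u_\beta$ path that avoids $C$, and may assume that $\alpha<\beta$. It suffices to find $k$ walks from $u_\alpha$ to $u_\beta$ that are disjoint outside $V_\alpha\cup V_\beta$.

The $f$ two-way forward lanes, with their spokes, give $f$ such walks within $V_\alpha\cup\dots\cup V_\beta$. For the others, extend each closing path backwards along its outlet to the spoke from $u_\alpha$, and forwards along its inlet to the spoke to $u_\beta$. The pieces of forward and of backward outlets lie in sections of index at least $\alpha$ and at most $\alpha$, respectively. The pieces of forward and of backward inlets lie in sections of index at most $\beta$ and at least $\beta$, respectively. So the walks are as required by \ref{W1} and \ref{W3}.
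\end{proof}

\section{Unions of few paths}\label{sec:paths}

We first give a criterion for bounded path-width and apply it to linkages. Then we show how to arrange families of paths along a path-decomposition.

\begin{prop}\label{order}
Let $H$ be a union of boundedly many paths. Let $(X_1,\dots,X_t)$ be a partition of $V(H)$ such that boundedly many edges leave each set $X_1\cup\dots\cup X_i$. Then each $H[X_i]$ is a union of boundedly many paths. If all $H[X_i]$ have bounded path-width, then so does $H$.
\end{prop}
\begin{proof}
A path enters a set at most once more than it leaves it. So boundedly many edges cross the $i$th cut, between $X_1\cup\dots\cup X_i$ and its complement, in either direction. This gives the first assertion. For the second, concatenate path-decompositions of the $H[X_i]$, and add to all bags of the $i$th one the ends of all edges that cross cut $i-1$ or cut $i$.
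\end{proof}

A vertex set $N$ is \emph{tame} in a digraph $Z$ if each path of $Z$ has boundedly many edges with exactly one end in $N$. Bounded sets are tame, and so are Boolean combinations of boundedly many tame sets.

\begin{prop}\label{linkages}
Let $Z\subseteq D$ have bounded path-width, let $N$ be tame in $Z$, and let two linkages of bounded size in $D[N]$ be given. Then $D[N]$ contains linkages $L_1,L_2$ with the same sets of first and of last vertices as the given ones, such that the union of $L_1\cup L_2$ with any boundedly many paths of $Z$ has bounded path-width.
\end{prop}
\begin{proof}
Choose $L_1,L_2$ so that $L_1\cup L_2$ has as few edges outside $Z$ as possible, and put $G:=Z[N]\cup L_1\cup L_2$. For a digraph $H$, obtain $H^*$ by replacing each vertex $v$ with an edge $v^-v^+$ and each edge $uv$ with $u^+v^-$. Then $H$ has bounded path-width if and only if $H^*$ does, and $L_i$ becomes an integral flow in $G^*$ with unit capacities.

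Reverse the edges of this flow, and order the strong components of the resulting digraph so that no edge leaves an initial segment. This gives an ordered partition $\mathcal X_i$ of $V(G^*)$. In $G^*$, only edges of the flow leave an initial segment, and no edge of the flow enters it. So the number of leaving edges is at most the number of paths in $L_i$.

If an edge $e$ of $L_i$ lies within a part of $\mathcal X_i$, we can change the flow along a cycle through the reverse of $e$. This reroutes $L_i$ inside $G-e$. By minimality, therefore, each edge of $G$ outside $Z$ joins two parts of $\mathcal X_1$ or two parts of $\mathcal X_2$.

Let $H$ be a union as in the statement. As $N$ is tame, boundedly many edges join $H[N]$ to $H-N\subseteq Z$, and $H[N]$ is a union of boundedly many paths of $G$. Apply Proposition~\ref{order} to $H[N]^*$ with $\mathcal X_1$, and to each of its parts with $\mathcal X_2$.
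\end{proof}

A \emph{chain} of a digraph is a path-decomposition $(B_0,\dots,B_{n+1})$, with bags of any size, whose \emph{adhesion sets} $S_i:=B_i\cap B_{i+1}$ are bounded and pairwise intersect in the same set $K$, the \emph{kernel}. A vertex outside $K$ lies in at most two bags. We write
\[B[a,b]:=B_a\cup\dots\cup B_b\qquad\text{and}\qquad I(a,b):=B[a+1,b]\sm(S_a\cup S_b).\]
These sets are tame.

\begin{prop}\label{chain}
Let $H$ have bounded path-width. For boundedly many $r$, let $(P^r_j)_{j\in J}$ be a large family of disjoint paths in $H$. After thinning $J$, there is a chain of $H$ in which each $P_j^r$ lies in $I(j-1,j)$.
\end{prop}
\begin{proof}
Take a path-decomposition of bounded width. The nodes whose bags meet $P^r_j$ form an interval $T_j^r$. By Ramsey's theorem, we may assume that for $i<j$ it depends only on $(r,s)$ whether $T^r_i$ lies left of, lies right of, or meets $T^s_j$. They do not meet if $r=s$, since pairwise intersecting intervals have a common node. They do not meet if $r\ne s$ either, since $T^s_4$ and $T^s_5$ would then both contain $T_2^r$.

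Let $A_i$ be the union, over all $r$, of the smallest interval containing $T_1^r,\dots,T^r_i$. The sets $A_i$ increase, and $A_i$ avoids all $T^s_j$ with $j>i$. Label each node with the least $i$ such that it lies in $A_i$, or with $|J|+1$ if there is none. Put a vertex into the $i$th new bag if $i$ lies between the least and the greatest label of an old bag containing it. The new adhesion sets are bounded, because each $A_i$ is a union of boundedly many intervals. The vertices of $P_j^r$ lie only in the $j$th bag. Finally, select a large sunflower of adhesion sets, merge the bags between consecutive ones, and keep one index $j$ for each merged bag.
\end{proof}

Let $A$ and $A'$ be disjoint sets of vertices of a path. List $A\cup A'$ in the order of the path. A \emph{run} is a maximal block of consecutive entries from the same set.

\begin{prop}\label{runs}
Let $(A_j)$ be a large family of disjoint vertex sets of a path, any two of which have at most $c$ runs, where $c$ is bounded. After thinning, there are at most $c$ families $(P_j^r)_j$, each consisting of disjoint subpaths, such that $A_j$ is covered by the paths $P^r_j$.
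\end{prop}
\begin{proof}
We use induction on $c$, and may assume that no $A_j$ is empty. Number the sets so that their first vertices satisfy $x_1<x_2<\cdots$. Colour a triple $j<p<q$ according to whether $A_j$ meets $[x_p,x_q)$, and pass to a large monochromatic set. The common answer is no, since otherwise $A_1$ and $A_2$ would have too many runs. Discard the last set. For all remaining $j<j'$, the first run of $A_j$ and $A_{j'}$ is now $A_j\cap[x_j,x_{j+1})$. Take the subpaths $[x_j,x_{j+1})$ as one family, remove the $j$th of them from $A_j$, and apply induction.
\end{proof}

\section{Frames}\label{sec:frames}

We now describe the intermediate objects of the construction. A \emph{system} consists of
\begin{itemize}
\item a large family $(u_j)_{j\in J}$ of distinct vertices of $U$, its \emph{teeth};
\item a union $W\subseteq D$ of boundedly many paths, its \emph{common part};
\item for each $j$, a bounded list of \emph{out-paths} and a bounded list of \emph{in-paths} in $D$, both containing the trivial path $u_j$.
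\end{itemize}
The out-paths and in-paths are the \emph{private paths} of $u_j$. They need not contain $u_j$. We denote their union by $\Pi_j$, and require that only boundedly many vertices lie in more than one $\Pi_j$. The system is a \emph{frame} if its \emph{union} $Z:=W\cup\bigcup_j\Pi_j$ has bounded path-width.

After thinning the teeth of a frame, $Z$ has a chain with
\begin{equation}\label{framechain}
u_j\in I(j-1,j)\qquad\text{and}\qquad V(\Pi_j)\subseteq I(j-1,j)\cup K.
\end{equation}
To see this, delete the vertices that lie in more than one $\Pi_j$, apply Proposition~\ref{chain} to the remaining pieces of the private paths, and add the deleted vertices to all bags.

A \emph{route} of $u_j$ is a walk that starts at $u_j$ and is a concatenation of edges of $W$ and \emph{entire} out-paths of $u_j$. A \emph{demand} is a triple $(N,T,m)$ such that $m\le k$, the set $T\subseteq N\subseteq V(D)$ is bounded, and some set of fewer than $k$ vertices, the \emph{guard} of $N$, contains the tails of all edges of $D$ entering $N$. A system \emph{meets} this demand if for every set $C$ with $|C|<m$, almost all teeth have a route to $T$ within $N\sm C$. The bound on the number of exceptions does not depend on $C$. \emph{Dual} routes and demands are defined by reversing all edges and using in-paths, and all results below have dual versions.

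Thinning a system, or adding boundedly many paths to $W$ or to each list, preserves the demands it meets. Throughout the construction we keep a bounded record of demands and dual demands that the current frame $\cF$ meets. A \emph{refinement} of $\cF$ is a frame that meets all recorded demands, whose teeth are teeth of $\cF$, and whose common part contains that of $\cF$.

An \emph{extension} of a frame $\cF$ with union $Z$ is a system obtained by adding a union $L$ of boundedly many paths to $W$, and possibly adding private paths, such that:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} each new private path of $u_j$ has boundedly many vertices in $Z$ outside the old private paths of $u_j$;
\item\label{E2} the union of $L$ with any boundedly many paths, each a path of $Z$ or a private path, has bounded path-width.
\end{enumerate}
An extension need not be a frame, as $L$ may wind many times across the private paths of all teeth. The aim of this section is to repair this.

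\begin{lem}\label{extension}
Let $\cF^+$ be an extension of a frame $\cF$, with common part $W\cup L$. Then $\cF$ has a refinement whose common part contains $L$. If $\cF^+$ meets a given demand $(N,T,m)$, then the refinement can be chosen to meet $(N,T',m)$ for some $T'$.
\end{lem}

We prepare the proof with a criterion that we use again in Section~\ref{sec:proof}. It reduces reaching a prescribed target to reaching targets of our own choice.

Let $(N,R,m)$ be a demand and let $G\subseteq D[N]$. Define free sets and the sets $N_Y$ with respect to $G$ and $R$. Let $Y$ be free with $|Y|<m$. A system \emph{escapes from $Y$ to} a bounded set $T_Y\subseteq N_Y$ if, for every $C$ with $|C|<m$ and $|C\cap N_Y|<m-|Y|$, almost all teeth have a route to $T_Y$ within $N\sm C$.

\begin{prop}\label{rank}
Let $\cY$ be a family of free sets of size at most $m$ with $\emptyset\in\cY$. A system meets $(N,R,m)$ if the following hold for all $Y\in\cY$.
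\begin{enumerate}[label=(\roman*)]
\item Its common part $W$ contains a linkage $L_Y\subseteq G$ of $|Y|$ paths from $Y$ to $R$.
\item If $|Y|<m$, then it escapes from $Y$ to a set $T_Y$ that contains the first vertex in $N_Y$ of each path of $L_Y$ meeting $N_Y$, and $Y\cup\{t\}\in\cY$ for all $t\in T_Y$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $|C|<m$. Call a vertex \emph{blocked} if it has no path to $R$ in $W[N]-C$. Choose a maximal $Y\in\cY$ consisting of blocked vertices. Every path of $L_Y$ meets $C$, so $|Y|<m$. By maximality, no vertex of $T_Y$ is blocked.

Every path of $L_Y$ meets $C$ outside $N_Y$. This is clear if the path avoids $N_Y$. Otherwise it holds because the path starts at a blocked vertex, while its first vertex in $N_Y$ is not blocked. So $|C\cap N_Y|<m-|Y|$, and almost all teeth have a route to $T_Y$ within $N\sm C$. These routes extend to $R$ in $W[N]-C$.
\end{proof}

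In applications we build $\cY$ level by level, starting from $\emptyset$. For each $Y$ we find $L_Y$ and, if $|Y|<m$, a set to which the system escapes. We enlarge this set as in (ii) and put the sets $Y\cup\{t\}$ on the next level. There are at most $k+1$ levels, and by induction each has bounded size. So the process takes boundedly many steps.

\begin{proof}[Proof of Lemma~\ref{extension}]
Throughout, $Z$ denotes the union of $\cF$ before any thinning. Fix a chain of $Z$ as in \eqref{framechain}. Let $K^+$ consist of its kernel and the vertices that lie on private paths of more than one tooth of $\cF^+$. We may assume that all teeth have equally many out-paths in $\cF^+$, and that the $s$th out-path $P_j^s$ of $u_j$ meets $K^+$ in a set independent of $j$.

We first trim the out-paths. Fix $s$. For $i\ne j$, let $t(j,i)$ be the least length of an initial segment of $P^s_j$ from which there are $2k$ disjoint paths in $L$ to $P^s_i$, or $\infty$ if there is none. By Ramsey's theorem we may assume that $t(j,i)\le t(j,i')$ for all $i<j<i'$, or that the reverse inequality always holds. In the first case we call $i$ a \emph{helper} of $j$ if $i<j$, and in the second case if $i>j$. Let $\tilde P_j^s$ be the initial segment of $P^s_j$ whose length is the minimum of $t(j,i')$ over all non-helpers $i'\ne j$. If there is no finite such value, let $\tilde P^s_j:=P_j^s$. Then:
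\begin{enumerate}[label=(\alph*)]
\item\label{Ta} if $\tilde P^s_j\ne P^s_j$, then $L$ contains $2k$ disjoint paths from $\tilde P_j^s$ to $P_i^s$ for each helper $i$ of $j$;
\item\label{Tb} $L$ contains no $2k+1$ disjoint paths from $\tilde P^s_j$ to $\tilde P^s_{i}$ if $i\ne j$ is not a helper of $j$.
\end{enumerate}
For \ref{Tb}, note that $2k$ of these paths would start before the last vertex of $\tilde P^s_j$. We do this for each $s$, and dually for the in-paths. Let $\cG$ be the system with common part $W\cup L$ and the trimmed private paths.

We will enlarge $\cG$ in three ways: by adding paths of $Z$ to its common part, by adding the untrimmed private paths of discarded teeth to its common part, and by listing subpaths of trimmed paths as further private paths.

\begin{claim}
Let $(N,T,m)$ be a demand and $N'\subseteq N$. After thinning and enlarging $\cG$, there is a bounded set $T'\subseteq N'$ such that the following holds whenever $|C|<k$. Every tooth with a route of $\cF^+$ to $T$ within $N'\sm C$ has a route of $\cG$ to $T'$ within $N\sm C$.
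\end{claim}
\begin{proof}[Proof of the claim]
Thin out so that for each $s$ either all or none of the paths $P^s_j$ lie in $N'$. Discard the first $k$ and the last $k$ teeth, and add their untrimmed private paths to the common part. Let $T'$ consist of $T\cap N'$ and the last vertices of those of their out-paths that lie in $N'$. For each remaining $j$, each $s$ with $\tilde P^s_j\neq P_j^s$ and each discarded helper, fix $2k$ paths as in \ref{Ta}. List the initial segments of $\tilde P^s_j$ that end at their first vertices as out-paths of $u_j$.

Consider a route of $u_j$ as in the claim. If it uses no path that was shortened, it is a route of $\cG$. Otherwise let $P_j^s$ be the first such path. It lies in $N'\sm C$. The paths $P^s_i$ of the $k$ discarded helpers lie in $N'$, are disjoint outside $K^+$, and meet $K^+$ only in vertices of $P_j^s$. So one of them avoids $C$. Of the $2k$ fixed paths from $\tilde P_j^s$ to this $P^s_i$, one avoids both $C$ and the guard of $N$. It ends in $N$ and hence lies in $N$. Divert the route along this path, and then follow $P^s_i$ to its end.
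\end{proof}

The claim with $N'=N$ makes $\cG$ meet $(N,T',m)$ for the given demand of $\cF^+$.

Next, let $(N,R,m)$ be a recorded demand of $\cF$. We apply Proposition~\ref{rank} with $G:=Z[N]$. Let $Y$ be free. We add a linkage $L_Y\subseteq G$ to the common part. If $|Y|<m$ and $|C\cap N_Y|<m-|Y|$, then almost all teeth have a route of $\cF$ to $R$ within $N$ that avoids $(C\cap N_Y)\cup C_Y$. By Proposition~\ref{guard}, such a route lies in $N_Y\sm C$. So the claim with $N'=N_Y$ makes $\cG$ escape from $Y$. After boundedly many steps, $\cG$ meets $(N,R,m)$. We treat all recorded demands and dual demands in this way.

It remains to show that $\cG$ can be thinned to a frame. Let $W'$ be its common part and $\tilde\Pi_j$ the union of the private paths of $u_j$. By \ref{E2}, each $W'\cup\tilde\Pi_j$ has bounded path-width. Let $\lambda$ be one of the boundedly many paths that make up $W'$, fix $s$, and consider the disjoint sets $V(\lambda\cap\tilde P^s_j)\sm K^+$. Any two of them have boundedly many runs:
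\begin{itemize}
\item if $\lambda\subseteq L$, this follows from \ref{Tb};
\item if $\lambda$ is a private path of a discarded tooth, the sets are empty;
\item if $\lambda\subseteq Z$, it follows from \eqref{framechain} and \ref{E1}, as a fixed adhesion set separates $I(i-1,i)$ from $I(j-1,j)$.
\end{itemize}
The same holds for in-paths. By Propositions~\ref{runs} and~\ref{chain}, after thinning, $W'$ has a chain in which $V(W'\cap\tilde\Pi_j)\sm K^+$ lies in $I(j-1,j)$. Add $K^+$ to all bags and $V(\tilde\Pi_j)$ to the $j$th bag. This gives a path-decomposition of the union of $\cG$ with bounded adhesion sets. Outside $K^+$, each bag induces a subdigraph of some $W'\cup\tilde\Pi_j$. So the union of $\cG$ has bounded path-width.
\end{proof}

\section{Constructing the outlets}\label{sec:outlets}

We say that $D$ \emph{admits} a demand $(N,R,m)$ if for every $C$ with $|C|<m$, almost all vertices of $U$ reach $R$ in $D[N\sm C]$. We now transfer such a demand to a frame, at the price of changing its target.

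\begin{lem}\label{outlets}
If $D$ admits a demand $(N_0,R,m)$, then every frame has a refinement that meets $(N_0,T,m)$ for some $T$.
\end{lem}

We need two propositions. The first makes reachability along a chain uniform. Let $Z$ have a chain with $u_j\in I(j-1,j)$ for all $j\in[n]$, where $n$ is large, and let $N$ be a vertex set. A path in $Z[N]$ is \emph{plain} if none of its vertices, except possibly the last, lies in the kernel $K$.

\begin{prop}\label{local}
After thinning the teeth and merging bags, the following holds, and so does its dual. Suppose that a plain path in $B[1,n]$ leads from $u_p$ to $v\in S_i$.
\begin{enumerate}[label=(\roman*)]
\item If $p\le i$, then every $u_j$ with $j\le i$ has a plain path to $v$ in $B[j,i+1]$.
\item If $p>i$, then every $u_j$ with $j>i$ has a plain path to $v$ in $B[i,j]$.
\item If $v\in K$, then every $u_j$ has a plain path to $v$ in $B[j-1,j+1]$.
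\end{enumerate}
\end{prop}
\begin{proof}
Number the vertices of each adhesion set. Colour a quadruple $a<p<q<b$ with the set of numbers of the vertices of $S_q$ that $u_p$ reaches by plain paths in $B[a+1,b]$, the corresponding set for $S_p$ and $u_q$, and the two dual sets. Take a large monochromatic set $h_{-1}<h_0<\dots<h_{2n'+1}$. Keep the teeth of index $h_{2j-1}$ for $j\in[n']$ and the adhesion sets of index $h_{2i}$.

For (i), compare the quadruple $(h_{-1},h_{2p-1},h_{2i},h_{2n'+1})$ with $(h_{2j-2},h_{2j-1},h_{2i},h_{2i+1})$. Statement (ii) is symmetric. As $K$ lies in all adhesion sets, (iii) follows from (i) with $i=j$ or from (ii) with $i=j-1$.
\end{proof}

The second proposition adds a star or a comb to a frame.

\begin{prop}\label{comb}
Let $\cF$ be a frame with union $Z$ whose common part $W$ contains all vertices that lie in more than one $\Pi_j$. Let $N$ be tame in $Z$. For each $j$, let $e_j$ be an edge with tail in $\Pi_j$ whose head $v_j$ reaches $W$ in $D[N]$. After thinning $\cF$, there are a path $L$ and paths $Q_j$ from $v_j$ to $L$, all in $D[N]$, such that adding $L$ to $W$ and $e_j,Q_j$ to the out-paths of $u_j$ gives an extension.
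\end{prop}
\begin{proof}
Choose a minimal set $F$ of edges of $D[N]$ outside $Z$ such that every $v_j$ reaches $W$ in the digraph $H$ with vertex set $N$ and edge set $E(Z[N])\cup F$. By minimality,
\begin{equation}\label{forced}
\text{every path in $H$ from the tail of an edge $e\in F$ to $W$ uses $e$.}
\end{equation}
Let $h(v)\le\infty$ be the least number of edges of $F$ on a path from $v$ to $W$ in $H$. Choose an in-forest of paths attaining these minima, whose roots are the vertices of $W$ in $N$. Apply Proposition~\ref{forest}. In its second outcome we obtain $L$ and the paths $Q_j$. In its first outcome, let $Q_j$ be the path from $v_j$ to its root. As $W[N]$ is a union of boundedly many paths, we may then assume that these roots lie on one path $L\subseteq W[N]$. In both outcomes $Q_j$ meets $W$ at most in its last vertex, and we may assume that these last vertices are all equal or all distinct.

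No path of $Z[N]$ contains tails of edges $e,e'\in F$ that lie on different paths $Q_j$. Otherwise, say with the tail of $e$ first, we could follow it to the tail of $e'$ and then follow the forest, contrary to \eqref{forced}. Since $\Pi_i[N]$ is a union of boundedly many paths, boundedly many $Q_j$ contain an edge of $F$ with tail in $\Pi_i$.

Suppose that $Q_j$ meets $\Pi_i$ before its last vertex. Then it stays in $\Pi_i$ until it uses an edge of $F$ or ends. In the latter case its penultimate vertex determines $i$. Its last vertex lies in at most one $\Pi_i$, unless it is one of the boundedly many shared vertices. So the number of pairs $(i,j)$ such that $Q_j$ meets $\Pi_i$ in an unshared vertex is at most a bounded multiple of the number of teeth. We can therefore thin out so that no such pair with $i\ne j$ remains. We obtain a system that satisfies \ref{E1}.

Consider a union as in \ref{E2}. Delete the edges $e_j$ in it and the edges with exactly one end in $N$; these are boundedly many. Outside $N$ there remains a subdigraph of $Z$. Inside $N$ there remains a union of boundedly many paths, each in $Z[N]$ or in the forest. No edge of $Z[N]$ leaves a set $\{v:h(v)\ge t\}$, and each path of the forest leaves it at most once. Each edge of $F$ in the forest decreases $h$. So Proposition~\ref{order} applies to the partition by decreasing values of $h$.
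\end{proof}

\begin{proof}[Proof of Lemma~\ref{outlets}]
The case $m=0$ is vacuous. By induction, let $\cF$ be a frame that meets $(N_0,T,m-1)$. We write $Z$ for its union before any thinning. We may assume that all teeth lie in $N_0$. Take a chain as in \eqref{framechain}. By passing to a long interval of it, we may assume that $T\cup R$ meets $B[1,n]$ only in $K$. Apply Proposition~\ref{local} with the set $N_0$.

Let $A$ be the set of vertices of $K$ that some tooth reaches by a plain path in $B[1,n]$. Below we keep only teeth that are far apart, and we always add the paths to $A$ from Proposition~\ref{local}(iii) to their out-paths. Then almost all teeth have a route to $A$ within $N_0\sm C$ whenever $|C|<m$ and $A\not\subseteq C$. So we may assume that $|A|<m$. We will include $A$ in the new target, and need only consider sets $C\supseteq A$.

Put $G:=Z[N_0\cap B[1,n]]-K$. Let $X$ be the set of vertices $v$ such that some walk in $G$ from a tooth to $S_0\cup S_n$ visits $v$ and has met an adhesion set by then, possibly at $v$. On each path of $G$ the vertices of $X$ are consecutive. As $V(G)$ is tame in $Z$, so is $X$.

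Each $v\in X\cap B_i$ is reachable within $G[B_i\cap V(G)]$ from a vertex of $S_{i-1}\cup S_i$ that a tooth reaches in $G$. By Proposition~\ref{local}, either every $u_j$ with $j<i$ or every $u_j$ with $j>i$ has a plain path to $v$ in $B[\min(i,j)-1,\max(i,j)+1]$. We say that $v$ is \emph{fed from the left} or \emph{from the right}, and call these paths \emph{feeders}.

An \emph{ear at $i$} is a non-trivial path in $D[N_0]-A$ that starts at $u_i$ or in $X\cap B_i$, ends in $X\cup R$, and has no internal vertex in $X$. Colour a quadruple $a<c<d<b$ according to whether there is an ear at some $i\in(c,d]$ that ends outside $I(a,b)$. Let $h_0<\dots<h_q$ be a large monochromatic set.

\medskip\noindent\textbf{Case 1: such ears exist.}
Put $a:=h_0$, $b:=h_q$ and
\[X':=X\cap I(a,b),\qquad N:=N_0\sm(A\cup X'),\qquad\Sigma:=R\cup S_0\cup S_a\cup S_b\cup S_n.\]
For a large set of indices $i\in(a,b]$, some ear at $i$ ends outside $I(a,b)$. Its second vertex reaches $\Sigma$ in $D[N]$: follow the ear, and if it ends in $X$, continue in $G$ towards $S_0\cup S_n$ until $\Sigma$ is met. The first vertex of the ear is $u_i$, or it has a feeder from $u_{i-1}$ or $u_{i+1}$. We assign the ear to this tooth.

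Keep a large set of these teeth, far from each other and from $a$ and $b$. Add the feeders to their out-paths, and add the vertices of $\Sigma\supseteq K$ to $W$. This gives a frame. Apply Proposition~\ref{comb} to the first edges $e_j$ of the ears. Let $y$ be the last vertex of the resulting path $L$. We show that the extension meets $(N_0,T',m)$, where
\[T':=A\cup\{y\}\cup\big((S_{a+1}\cup S_{b-1})\cap N_0\big).\]

Let $|C|<m$ and $A\subseteq C$. If $C\subseteq A\cup X'$, then $C$ avoids all $Q_j$ and $L$. It also avoids almost all teeth and feeders. So almost all teeth have a route to $y$ within $N_0\sm C$.

Otherwise $C':=C\cap(A\cup X')$ has fewer than $m-1$ vertices. So almost every tooth $u_j$ has a route of $\cF$ to $T$ within $N_0\sm C'$. This route avoids $A$, and $G$ has no vertex in $T$. Hence the route stays in $G$ until it reaches $S_0\cup S_n$. Consider its initial segment up to the first vertex in $S_{a+1}\cup S_{b-1}$. By \eqref{framechain} this is again a route. It lies in $I(j-1,j)\cup X'$, and therefore avoids $C$ for almost all $j$.

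Lemma~\ref{extension} now gives the desired refinement.

\medskip\noindent\textbf{Case 2: no such ears exist.}
A tooth or a vertex of $X$ has \emph{level} $s$ if the first bag containing it has its index in $(h_s,h_{s+1}]$. As $R$ avoids all sets $I(a,b)$,
\begin{equation}\label{short}
\parbox{.8\textwidth}{every ear that starts at a level $s\in[1,q-2]$ ends in $X\sm R$ at level $s-1$, $s$ or $s+1$.}
\end{equation}
Obtain $N$ from $N_0\sm A$ by deleting the vertices of $X$ that do not have a level in $[1,q-2]$. This set is tame in $Z$.

By thinning the $h_s$, we may assume that each level has more teeth than a set of fewer than $m$ vertices can separate from $R$ in $D[N_0]$. So for $2\le s\le q-3$ there are $m-|A|$ disjoint paths in $D[N_0]-A$ from teeth of level $s$ to $R$. By \eqref{short}, each has an initial segment in $D[N]$ that ends in $X$ at level $1$ or $q-2$. For a large set of levels $s$ the number $r$ of segments ending at level $q-2$ is the same. Let $s_1$ and $s_2$ be the least and the greatest of these levels. Then $D[N]$ contains a linkage of $r$ paths from level $s_1$ to level $q-2$, and a linkage of $m-|A|-r$ paths from level $s_2$ to level $1$. Replace them with linkages $L_1$ and $L_2$ as in Proposition~\ref{linkages}.

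The set $X$ divides each path $\lambda$ of $L_1$ or $L_2$ into ears. By \eqref{short}, for $s_1<s<s_2$ the path $\lambda$ has a last vertex $x(\lambda,s)$ in $X$ at level $s$. For a large set of these levels, it depends only on $\lambda$ whether $x(\lambda,s)$ is fed from the left. Choose from this set a large family of triples $s<s'<s''$, with the intervals $[s,s'']$ far apart. For each triple keep one tooth of level $s'$. For each $\lambda$, add to its out-paths a feeder to $x(\lambda,s'')$ if that vertex is fed from the left, and a feeder to $x(\lambda,s)$ otherwise. This gives a frame inside $Z$. Adding $L_1\cup L_2$ to its common part gives an extension. We show that it meets $(N_0,T',m)$, where $T'$ consists of $A$ and the last vertices of the paths of $L_1$ and $L_2$.

For each vertex $c$ of $L_1\cup L_2$, choose one of the above ears that contains $c$, and let $p(c)$ be the level of its first vertex. Each of the above ears through $c$ ends at a level within $2$ of $p(c)$. For $c\in X$ this is immediate from \eqref{short}; for $c\notin X$, switch from the chosen ear to the other one at $c$. Hence all vertices $c$ of $\lambda$ from $x(\lambda,s)$ onwards have $p(c)\ge s-2$ if $\lambda\in L_1$, and $p(c)\le s+2$ if $\lambda\in L_2$.

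Let $|C|<m$ and $A\subseteq C$. For almost every triple $s<s'<s''$, the feeders of its tooth avoid $C$, and no $c\in C$ has $p(c)\in[s-2,s''+2]$. Suppose that $C$ meets all the routes of this tooth that follow a feeder and then its path $\lambda$. Then $C\sm A$ has $r$ vertices with $p(c)>s''+2$, and $m-|A|-r$ vertices with $p(c)<s-2$. This contradicts $|C|<m$.

Again Lemma~\ref{extension} gives the desired refinement.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

We first reach bounded path-width, and then find the wheel inside the resulting digraph.

\begin{prop}\label{narrow}
Some large subset of $U$ is $k$-connected in a subdigraph of $D$ of bounded path-width.
\end{prop}
\begin{proof}
Fix $R_0\subseteq U$ with $|R_0|=2k-1$. Start with the frame that has all of $U$ as teeth, an empty common part and only trivial private paths. Let $R\subseteq R_0$ with $|R|=k$. We refine the frame until it meets $(V(D),R,k)$, using Proposition~\ref{rank} with $G:=D$.

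Let $Y$ be free. By Proposition~\ref{linkages} and Lemma~\ref{extension}, some refinement has a linkage $L_Y$ from $Y$ to $R$ in its common part. Suppose that $|Y|<k$. As $U$ is $k$-connected, a set of fewer than $k$ vertices separates fewer than $k$ vertices of $U$ from $R$. By Proposition~\ref{guard}, therefore, $(N_Y,R\cap N_Y,k-|Y|)$ is a demand that $D$ admits. Lemma~\ref{outlets} gives a refinement that meets some demand $(N_Y,T_Y,k-|Y|)$, which we record. All further refinements then escape from $Y$ to $T_Y$.

We do this, and its dual, for every $R$. Let $Z$ be the union of the final frame. For each $R$ consider the matroid of free sets in $Z$, and the corresponding matroid for the reverse of $Z$. In each of them, the closure of fewer than $k$ vertices is cut off from $R$ by fewer than $k$ vertices, and so contains boundedly many teeth. We can thus greedily choose a large set $U'$ of teeth in which every $k$ vertices are independent in all these matroids.

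Let $A,B\subseteq U'$ and $C$ satisfy $|C|<|A|=|B|\le k$. In $Z-C$, the set $A$ reaches some vertex of every $k$-subset of $R_0$, and hence reaches at least $k$ vertices of $R_0$. Likewise at least $k$ vertices of $R_0$ reach $B$. Some vertex is counted twice, so $A$ reaches $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The converse is Proposition~\ref{converse}. Let $Z$ be as in Proposition~\ref{narrow}, and call the vertices of its large $k$-connected set teeth. By Propositions~\ref{chain} and~\ref{local}, we may assume that $Z$ has a chain $(B_0,\dots,B_{n'+1})$, with $n'$ large, that satisfies Proposition~\ref{local} and its dual for $N=V(Z)$.

Put $G:=Z[B[1,n']]-K$. Let $X^+$ be the set of vertices that a tooth reaches in $G$, and $X^-$ the set of vertices that reach a tooth in $G$. The vertices in $X^+\sm X^-$, in $X^-\sm X^+$ and in $X^+\cap X^-$ have the \emph{kinds} out, in and two-way, respectively. A path of $G$ never leaves $X^+$ and never enters $X^-$. The hubs will be vertices of $K$. Such a vertex is an outlet if it has an in-neighbour in $X^+$, and an inlet if it has an out-neighbour in $X^-$.

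\medskip\noindent\textbf{Lanes.}
By Ramsey's theorem there is a large set of indices $2<h_0<\dots<h_q<n'-2$, any two more than $k$ apart, with the following property, where $S^s:=S_{h_s}$. For each kind, the maximum number of disjoint paths in $G$ from $S^s$ to $S^t$ that consist of vertices of that kind is the same for all $s<t$, and also the same for all $s>t$. We call $B[h_{s-1}+1,h_s]$ \emph{zone $s$}, and call the zones $3,\dots,q-2$ \emph{inner}.

For each kind fix a maximum such linkage from $S^0$ to $S^q$. By Menger's theorem, for each $s\in[q]$ we can choose one vertex on each of its paths, its \emph{mark $s$}, so that these marks meet all paths of that kind from $S^{s-1}$ to $S^s$. A path of the linkage thus avoids $S^s$ before its mark $s$, and avoids $S^{s-1}$ after it. The mark lies in zone $s$. We do the same for linkages from $S^q$ to $S^0$. The lanes are the subpaths between the following marks:
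\begin{center}
\begin{tabular}{l|ccc}
 & out & two-way & in\\\hline
forward & $3$ to $q$ & $2$ to $q-1$ & $1$ to $q-2$\\
backward & $q-2$ to $1$ & $q-1$ to $2$ & $q$ to $3$
\end{tabular}
\end{center}
The lanes in $X^+$ are outlets and those in $X^-$ are inlets, so \ref{W1} holds.

We divide $X^+\cup X^-$ into sections according to the first bag containing a vertex. The sections $V_1,\dots,V_n$ correspond to successive groups of five zones among the zones $5,\dots,q-4$. All earlier vertices form $V_0$, and all later ones form $V_{n+1}$.

\medskip\noindent\textbf{Spokes.}
Let $V_j$ correspond to the zones $s-2,\dots,s+2$. The marks $s-1$ and $s+1$ of every lane are stations in $V_j$. Choose a tooth $u$ in zone $s$ as the tooth of $V_j$. Proposition~\ref{local}(iii) and its dual give the spokes between $u$ and the hubs.

Let $\lambda$ be a forward outlet. Let $x$ be its mark $s+1$, and let $v$ be its last vertex in $S^s$ up to $x$. An earlier vertex of $\lambda$ lies in $S^{s-1}$. By Proposition~\ref{local}, this vertex, and hence $v$, is reachable in $G$ from the tooth of index $h_{s-1}$ or $h_{s-1}+1$. By Proposition~\ref{local}(i), $u$ then reaches $v$ in $G$ within the zones $s$ and $s+1$. Continuing along $\lambda$ to $x$ gives a walk in $V_j$, which contains the required spoke. Backward outlets and inlets are symmetric. This proves \ref{W2}.

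\medskip\noindent\textbf{Closing paths.}
By symmetry it suffices to prove the forward half of \ref{W3}. Let $\Gamma$ consist of the marks $5$ of the $f$ two-way forward lanes. Let $\Lambda$ consist of all out vertices and of the two-way vertices reachable in $G-\Gamma$ from a two-way vertex in $B[1,h_4]$. Put $\Lambda':=(X^+\cup X^-)\sm(\Lambda\cup\Gamma)$. Then $G-\Gamma$ has no path from $\Lambda$ to $\Lambda'$. The two-way vertices in the first three zones lie in $\Lambda$, and those in the last three zones lie in $\Lambda'$. Let $M$ be the set of vertices of $\Lambda\cup\Lambda'$ that lie in an inner zone or on an active lane.

There are $k$ disjoint paths in $Z$ from teeth in zone $3$ to teeth in zone $q-2$. At least $k-f$ of them avoid $\Gamma$. Each of these has a subpath $P$ from a vertex $x\in M\cap\Lambda$ to a vertex $x'\in M\cap\Lambda'$ with no internal vertex in $M$. Since $P\not\subseteq G$, it has a first vertex $z$ and a last vertex $z'$ in $S^0\cup S^q\supseteq K$. If $z\in K$, then $z$ is a hub and an outlet.

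\begin{claim}
If $z\notin K$, then $x$ is the last vertex of an active lane that is an outlet.
\end{claim}
\begin{proof}[Proof of the claim]
Suppose first that $x$ is in no inner zone. Then it lies on a lane of kind out, or in zone $1$ or $2$ on a two-way backward lane. This lane visits an inner zone before $x$. Let $Q$ be its segment from the last such visit to $x$. If $x$ is in an inner zone, let $Q$ be trivial. In both cases the walk $QxPz$ lies in $\Lambda$ and leads from an inner zone to $S^0\cup S^q$.

If $z\in S^q$, the walk crosses zone $q$ through out vertices. So it contains mark $q$ of a forward lane of kind out. If $z\in S^0$, consider the first vertex of the walk in $S^1$. If it is two-way, then so are all earlier vertices, and the walk contains mark $2$ of a two-way backward lane. Otherwise all later vertices are out vertices, and the walk contains mark $1$ of a backward lane of kind out.

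In each case the walk contains the last vertex $y\in M\cap\Lambda$ of an active outlet. By the choice of $P$, the vertex $y$ does not lie on $P-x$. Nor does it lie on $Q-x$, by \ref{W1} and because a lane of kind out avoids the zone in which the opposite lanes of that kind end. So $y=x$.
\end{proof}

Reversing both the edges and the order of the zones shows that $z'$ is a hub and an inlet if $z'\in K$, and that otherwise $x'$ is the first vertex of an active lane that is an inlet. Shorten $P$ so that it starts at $z$ if $z\in K$, and ends at $z'$ if $z'\in K$. The resulting path meets $M\cup\Gamma$ at most in ends that are ends of lanes, and these lie in $V_0\cup V_{n+1}$. So it is a closing path, and \ref{W3} holds.

Finally, the forward half of \ref{W3} needs only $\min(f,k)$ two-way forward lanes, and the outlets and inlets of $k-\min(f,k)$ closing paths. These are at most $2k$ lanes and hubs. The same holds for the backward half. We discard all other lanes and hubs, together with their spokes and the unused closing paths. What remains is a wheel of order $k$ with at most $4k$ lanes and hubs. It lies in $Z$, so its path-width is bounded in terms of $k$.
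\end{proof}

\end{document}
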